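\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools,bm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage[pdfborder={0 0 0}]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}[Theorem]{Question}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\bfI}{\mathbf{I}}
\newcommand{\bfT}{\mathbf{T}}
\newcommand{\bdu}{\bm{u}}
\newcommand{\bdv}{\bm{v}}
\newcommand{\bdw}{\bm{w}}

\begin{document}

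\title[Blowup algebras of Ferrers diagrams]{Blowup algebras of three-dimensional Ferrers diagrams: a short proof of a theorem of Lin and Shen}
\author{Claude}
\date{Autonomous unpublished manuscript}


\thanks{2020 \emph{Mathematics Subject Classification}. Primary 13A30, 13P10, 13F65; Secondary 16S37, 14M25, 05E40.}

\begin{abstract}
Lin and Shen proved that the toric ring of a three-dimensional Ferrers diagram with the projection property is a Koszul Cohen--Macaulay normal domain, that the Rees algebra is Koszul, and that the Ferrers ideal is of fiber type. We derive these statements, together with Gr\"obner bases of both presentation ideals, from one short counting argument. The proof works over any field and uses no computer calculation.
\end{abstract}

\maketitle

\section{Introduction}

Let $I$ be an ideal generated by monomials of one degree in a polynomial ring $R$ over a field $\KK$. Its Rees algebra $\calR(I)=R[It]$ and its special fiber ring $\calF(I)=\calR(I)\otimes_R\KK$ are both presented by prime binomial ideals. One would like to list generators of these ideals, and to decide whether the two algebras are Koszul, normal or Cohen--Macaulay. One also asks whether $I$ is of fiber type in the sense of Herzog, Hibi and Vladoiu \cite{HHV}, that is, whether the equations of $\calF(I)$ and the syzygies of $I$ generate all the equations of $\calR(I)$.

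For two-dimensional Ferrers diagrams and their specializations, the blowup algebras were studied by Corso and Nagel \cite{CN} and by Corso, Nagel, Petrovi\'c and Yuen \cite{CNPY}. In dimension three the special fiber ring need not be Koszul \cite[Example 2.4]{LS}. Lin and Shen therefore introduced the projection property. Under this hypothesis they proved that $\calF(I)$ is a Koszul Cohen--Macaulay normal domain presented by $2$-minors, that $\calR(I)$ is Koszul, and that $I$ is of fiber type \cite[Theorems 6.1 and 6.5]{LS}.

Their proof studies the ideal of $2$-minors and identifies it with the toric ideal only at the end. A computer check of the diagrams in a $3\times3\times3$ box shows that the minors are a Gr\"obner basis of the ideal they generate. A two-stage induction, with the diagram divided into six zones, shows that the complex of the initial ideal is vertex-decomposable. The resulting Cohen--Macaulayness is used in a second induction to prove primeness, and a comparison of dimensions finishes the argument. Later, the same authors gave a more concise treatment of \emph{standardizable} diagrams of any dimension \cite{LSn}, by constructing the standard monomials explicitly. That is the closest earlier work to the present one. In dimension three, however, standardizability is strictly stronger than the projection property (Remark~\ref{rem:standardizable}), and we know of no earlier proof of the full theorem other than the original.

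The purpose of this note is to give a short proof of the full theorem. We take two monomials that have the same image in the toric ring and cannot be reduced by $2$-minors. We sort their factors in the lowest layer and look at the last place where the two lists of $y$-coordinates differ. The projection property supplies a reduction at that place. So there is no such place, and by symmetry and induction the monomials are equal. This shows at once that the $2$-minors are a Gr\"obner basis of the toric ideal itself. The computer check, the vertex decomposition, the proof of primeness and the dimension count are then all unnecessary.

The framework around this comparison is standard. Proving that a set is a Gr\"obner basis through the uniqueness of irreducible monomials is the method of Sturmfels \cite[Chapters 3 and 14]{St}. It is also the unique sink criterion of \cite[Section 4]{DFMSS}, where it is attributed to Blasiak and Schweig. Normality and Cohen--Macaulayness follow from the general theorems of Sturmfels and Hochster, as they do in \cite{LSn}. The passage to the Rees algebra is an instance of \cite[Theorem 5.1]{HHV}, which in our case we prove directly in a few lines. No result of \cite{LS} or \cite{LSn} is used in the proofs.

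The note is organized as follows. Section~\ref{sec:prelim} fixes notation and records two general lemmas. Section~\ref{sec:reduced} contains the comparison argument (Proposition~\ref{prop:unique}). In Section~\ref{sec:blowup} we deduce the results on the special fiber ring (Theorem~\ref{thm:fiber}) and on the Rees algebra (Theorem~\ref{thm:rees}).

\section{Preliminaries}\label{sec:prelim}

In what follows, $\KK$ is an arbitrary field. The definitions in this section are those of \cite{LS}. We write $\bdu\le\bdv$ for the componentwise order on $\ZZ_+^3$.

\begin{Definition}
A \emph{three-dimensional Ferrers diagram} is a nonempty finite set $\calD\subset\ZZ_+^3$ such that $\bdu\le\bdv$ and $\bdv\in\calD$ imply $\bdu\in\calD$. It has the \emph{projection property} if $(i-1,j_1,k_2)\in\calD$ whenever $i\ge2$ and $(i,j_1,k_1),(i,j_2,k_2)\in\calD$.
\end{Definition}

We will use the projection property in the following form:
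\begin{equation}\label{eq:P}
(i_1,j_1,k_1),\,(i_2,j_2,k_2)\in\calD\ \text{ and }\ 1\le i<\min(i_1,i_2)
\quad\Longrightarrow\quad (i,j_1,k_2)\in\calD. \tag{P}
\end{equation}
It follows by applying the definition to the points $(i+1,j_1,k_1)$ and $(i+1,j_2,k_2)$ of $\calD$.

Let $m,n,p$ be the largest $x$-, $y$- and $z$-coordinates occurring in $\calD$. The \emph{Ferrers ideal} of $\calD$ is
\[
I_\calD\coloneqq(x_iy_jz_k:(i,j,k)\in\calD)\subset R\coloneqq\KK[x_1,\dots,x_m,y_1,\dots,y_n,z_1,\dots,z_p].
\]
Take new variables $\bfT_\calD=\{T_{\bdu}:\bdu\in\calD\}$, and define a $\KK$-algebra map $\varphi$ and an $R$-algebra map $\psi$ by
\begin{align*}
\varphi&\colon\KK[\bfT_\calD]\to R, & T_{i,j,k}&\mapsto x_iy_jz_k,\\
\psi&\colon R[\bfT_\calD]\to R[t], & T_{i,j,k}&\mapsto x_iy_jz_kt.
\end{align*}
The image of $\psi$ is the Rees algebra $\calR(I_\calD)$. Since $I_\calD$ is generated in one degree, the image of $\varphi$ is isomorphic to the special fiber ring, or \emph{toric ring}, $\calF(I_\calD)$. Put $J_\calD\coloneqq\ker(\varphi)$. The symmetric algebra of $I_\calD$ is presented by the ideal $\calL\subseteq\ker(\psi)$ generated by the elements of $\ker(\psi)$ that are linear forms in $\bfT_\calD$. We say that $I_\calD$ is \emph{of fiber type} if $\ker(\psi)=\calL+J_\calD R[\bfT_\calD]$.

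All variables of $R[\bfT_\calD]$ have degree one. On this ring and on $\KK[\bfT_\calD]$ we use the lexicographic monomial order in which
\[
x_1>\dots>x_m>y_1>\dots>y_n>z_1>\dots>z_p>T_{\bdu}\quad\text{for all }\bdu\in\calD,
\]
and $T_{\bdu}>T_{\bdv}$ when $\bdu$ precedes $\bdv$ lexicographically.

\begin{Definition}
Let $\bdu,\bdv\in\calD$, and let $\bdu',\bdv'$ be obtained from them by switching their $x$-coordinates, their $y$-coordinates, or their $z$-coordinates. If $\bdu',\bdv'\in\calD$ and the binomial $T_{\bdu}T_{\bdv}-T_{\bdu'}T_{\bdv'}$ is nonzero, we call it a \emph{$2$-minor} of $\calD$. The ideal generated by the $2$-minors is denoted by $\bfI_2(\calD)$.
\end{Definition}

Every $2$-minor lies in $J_\calD$. Both of its terms are squarefree, because the binomial vanishes if $\bdu=\bdv$ or $\bdu'=\bdv'$.

In the next two well-known lemmas, $\pi\colon S\to S'$ is a $\KK$-algebra map between polynomial rings that sends variables to monomials, and $S$ carries a monomial order.

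\begin{Lemma}\label{lem:criterion}
Let $\calG\subset\ker(\pi)$ be a finite set of nonzero polynomials. Suppose that $\pi$ is injective on the set of monomials that are not divisible by the leading monomial of any element of $\calG$. Then $\calG$ is a Gr\"obner basis of $\ker(\pi)$.
\end{Lemma}

\begin{proof}
Divide $f\in\ker(\pi)$ by $\calG$. The remainder lies in $\ker(\pi)$, and it is a linear combination of monomials whose images are distinct monomials. Hence it is zero.
\end{proof}

\begin{Lemma}\label{lem:standard}
Suppose that $\ker(\pi)$ has a Gr\"obner basis of quadratic forms with squarefree leading monomials. Then the standard graded algebra $S/\ker(\pi)$ is a Koszul Cohen--Macaulay normal domain.
\end{Lemma}

\begin{proof}
The algebra is isomorphic to the affine semigroup ring $\pi(S)$, so it is a domain. An algebra defined by a Gr\"obner basis of quadratic forms is Koszul \cite[Theorem 6.7]{EH}. A homogeneous toric ideal with a squarefree initial ideal defines a normal ring \cite[Proposition 13.15]{St}. A normal affine semigroup ring is Cohen--Macaulay \cite[Theorem 1]{Ho}.
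\end{proof}

\section{Reduced monomials}\label{sec:reduced}

Let $\calD$ be a three-dimensional Ferrers diagram. We single out three kinds of quadratic monomials, and show that under the projection property a monomial avoiding them is determined by its image.

\begin{Definition}\label{def:reduced}
For $\bdu=(i,j,k)$ and $\bdv=(i',j',k')$ in $\calD$, the product $T_{\bdu}T_{\bdv}$ is \emph{forbidden} in each of the following cases:
\begin{enumerate}[(a)]
\item $i=i'$, $j<j'$ and $k<k'$;
\item $i<i'$, $j<j'$ and $(i,j',k)\in\calD$;
\item $i<i'$, $k<k'$ and $(i,j,k')\in\calD$.
\end{enumerate}
A monomial of $\KK[\bfT_\calD]$ is \emph{reduced} if no forbidden product divides it.
\end{Definition}

\begin{Lemma}\label{lem:leading}
Every forbidden product is the leading monomial of a $2$-minor.
\end{Lemma}

\begin{proof}
In cases (a) and (b), switch the $y$-coordinates to get $\bdu'=(i,j',k)$ and $\bdv'=(i',j,k')$. In case (c), switch the $z$-coordinates to get $\bdu'=(i,j,k')$ and $\bdv'=(i',j',k)$. We always have $\bdv'\le\bdv$, so $\bdv'\in\calD$. Also $\bdu'\in\calD$, because $\bdu'\le\bdv$ in (a), and by hypothesis in (b) and (c). In each case $\bdu$ strictly precedes both $\bdu'$ and $\bdv'$ lexicographically. Thus $T_{\bdu}T_{\bdv}>T_{\bdu'}T_{\bdv'}$.
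\end{proof}

\begin{Proposition}\label{prop:unique}
Suppose that $\calD$ has the projection property. If $M$ and $N$ are reduced monomials with $\varphi(M)=\varphi(N)$, then $M=N$.
\end{Proposition}

\begin{proof}
By the \emph{points} of a monomial we mean the subscripts of its variables, counted with multiplicity. The equality $\varphi(M)=\varphi(N)$ says that the points of $M$ and of $N$ have the same multiset of $x$-coordinates, and likewise for $y$ and for $z$. We use induction on the common degree of $M$ and $N$, the case of degree zero being trivial.

Let $i$ be the smallest $x$-coordinate that occurs, and let $r\ge1$ be its multiplicity. Write
\[
M=T_{i,j_1,k_1}\cdots T_{i,j_r,k_r}\,M^+\quad\text{and}\quad
N=T_{i,j'_1,k'_1}\cdots T_{i,j'_r,k'_r}\,N^+,
\]
where all points of $M^+$ and $N^+$ have $x$-coordinate greater than $i$. Order the displayed factors by increasing $y$-coordinate, breaking ties by decreasing $z$-coordinate. Since no forbidden product of type (a) occurs, we have
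\begin{equation}\label{eq:sorted}
\begin{aligned}
j_1&\le\dots\le j_r, &\qquad k_1&\ge\dots\ge k_r,\\
j'_1&\le\dots\le j'_r, & k'_1&\ge\dots\ge k'_r.
\end{aligned}
\end{equation}

We claim that $j_s=j'_s$ for all $s$. If not, take the largest $s$ with $j_s\ne j'_s$. After exchanging $M$ and $N$ if necessary, we may assume that $j_s<j'_s$. None of $j_1,\dots,j_s$ equals $j'_s$, and the two lists agree after position $s$. So the value $j'_s$ occurs more often among $j'_1,\dots,j'_r$ than among $j_1,\dots,j_r$. Hence $M^+$ has a point $\bdv$ with $y$-coordinate $j'_s$. We check that
\begin{equation}\label{eq:point}
(i,j'_s,k_s)\in\calD.
\end{equation}
\begin{itemize}
\item If $k_s\le k'_s$, then $(i,j'_s,k_s)\le(i,j'_s,k'_s)\in\calD$.
\item If $k_s>k'_s$, then by \eqref{eq:sorted} at least $s$ of the numbers $k_1,\dots,k_r$ are $\ge k_s$, while at most $s-1$ of the numbers $k'_1,\dots,k'_r$ are. Hence $N^+$ has a point $\bdw$ with $z$-coordinate $k\ge k_s$. Applying \eqref{eq:P} to $\bdv$ and $\bdw$ gives $(i,j'_s,k_s)\le(i,j'_s,k)\in\calD$.
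\end{itemize}
By \eqref{eq:point}, the divisor $T_{i,j_s,k_s}T_{\bdv}$ of $M$ is forbidden of type (b). This contradiction proves the claim.

Now interchange the $y$- and $z$-coordinates and read the lists backwards. This preserves the Ferrers property, \eqref{eq:P}, reducedness and the form of \eqref{eq:sorted}. So the claim also gives $k_s=k'_s$ for all $s$. Therefore the reduced monomials $M^+$ and $N^+$ have the same image under $\varphi$. They are equal by induction, and hence $M=N$.
\end{proof}

\begin{Example}
The projection property was used only for \eqref{eq:point}, and it cannot be dropped. Following \cite[Example 2.4]{LS}, take the smallest Ferrers diagram containing the six permutations of $(1,2,3)$. The monomials
\[
M=T_{1,2,3}T_{2,3,1}T_{3,1,2}\quad\text{and}\quad N=T_{1,3,2}T_{2,1,3}T_{3,2,1}
\]
are reduced and have the same image. Here $r=s=1$, and \eqref{eq:point} asks for the missing point $(1,3,3)$.
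\end{Example}

\begin{Remark}\label{rem:standardizable}
In dimension three, the standardizability of \cite{LSn} requires that
\[
(i,\max(j,j'),\max(k,k'))\in\calD\quad\text{whenever }(i,j,k),(i',j',k')\in\calD\text{ and }i<i'.
\]
This implies the projection property, and it allows one to build standard monomials by giving the largest $y$- and $z$-coordinates to the lowest layer. That construction is not available under the projection property alone. For instance, the Ferrers diagram with maximal points $(1,1,2)$ and $(2,2,1)$ has the projection property, but it does not contain $(1,2,2)$. Proposition~\ref{prop:unique} avoids the issue by comparing two reduced monomials without constructing either.
\end{Remark}

\section{Blowup algebras}\label{sec:blowup}

We can now prove the two theorems of Lin and Shen \cite[Theorems 6.1 and 6.5]{LS}, with the explicit presentations included.

\begin{Theorem}\label{thm:fiber}
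Suppose that the three-dimensional Ferrers diagram $\calD$ has the projection property. Then its $2$-minors form a Gr\"obner basis of $J_\calD$ in the lexicographic order. In particular, $J_\calD=\bfI_2(\calD)$, and $\calF(I_\calD)$ is a Koszul Cohen--Macaulay normal domain.
\end{Theorem}

\begin{proof}
By Lemma~\ref{lem:leading}, a monomial that is not divisible by the leading monomial of any $2$-minor is reduced. By Proposition~\ref{prop:unique}, $\varphi$ is injective on these monomials. Now apply Lemmas~\ref{lem:criterion} and~\ref{lem:standard}.
\end{proof}

\begin{Theorem}\label{thm:rees}
Suppose that the three-dimensional Ferrers diagram $\calD$ has the projection property. Then its $2$-minors, together with the binomials
\begin{equation}\label{eq:linear}
\begin{aligned}
x_aT_{i,j,k}&-x_iT_{a,j,k} &\qquad&(1\le a<i),\\
y_bT_{i,j,k}&-y_jT_{i,b,k} &&(1\le b<j),\\
z_cT_{i,j,k}&-z_kT_{i,j,c} &&(1\le c<k)
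\end{aligned}
\end{equation}
for $(i,j,k)\in\calD$, form a Gr\"obner basis of $\ker(\psi)$ in the lexicographic order. In particular, $I_\calD$ is of fiber type, and $\calR(I_\calD)$ is a Koszul Cohen--Macaulay normal domain.
\end{Theorem}

\begin{proof}
The binomials \eqref{eq:linear} lie in $\calL$, and each is written with its leading monomial first. Take monomials $f\in R$ and $M\in\KK[\bfT_\calD]$ such that $fM$ is not divisible by the leading monomial of any element of the proposed basis. By Lemma~\ref{lem:criterion}, it suffices to recover $f$ and $M$ from
\[
\psi(fM)=gt^d,\qquad\text{where } g=f\varphi(M)\text{ and } d=\deg(M).
\]

If $x_a$ divides $f$ and $x_i$ divides $\varphi(M)$, then $a\ge i$, since otherwise a leading monomial in \eqref{eq:linear} would divide $fM$. So when the $x$-variables of $g$ are listed with multiplicity by increasing index, the first $d$ of them are exactly those of $\varphi(M)$. The same holds for the $y$-variables and the $z$-variables. Thus $g$ and $d$ determine $\varphi(M)$, and hence $f$. As $M$ is reduced by Lemma~\ref{lem:leading}, Proposition~\ref{prop:unique} shows that they determine $M$ as well.

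Each element of this Gr\"obner basis lies in $\calL$ or in $J_\calD$, so $I_\calD$ is of fiber type. Each is also a quadratic form with squarefree leading monomial, so Lemma~\ref{lem:standard} gives the last assertion.
\end{proof}

\begin{Remark}
The vertex-decomposability of the complex of the initial ideal \cite[Theorem 4.1]{LS} is an intermediate step of the original proof and has its own interest. It is neither used nor reproved here.
\end{Remark}

Lin and Shen observed that a diagram without the projection property may still have a quadratic lexicographic Gr\"obner basis \cite[Example 2.16]{LS}. This suggests a final question.

\begin{Question}
Is there a simple condition on the shape of a three-dimensional Ferrers diagram that is equivalent to the conclusion of Proposition~\ref{prop:unique}?
\end{Question}

\end{document}
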